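\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hit}{t_{\mathrm{hit}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\cov}{t_{\mathrm{cov}}}
\newcommand{\tc}{\tau_{\mathrm{cov}}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}

\begin{document}
\title{The optimal rate of concentration and a spectral formula for the cover time}
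\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every finite vertex-transitive graph the variance of the cover time, divided by its squared mean, lies between $c/x$ and $C/\log^2(2x)$, where $x$ is the product of the spectral-gap and the expected cover time. Both bounds are optimal. We also show that the eigenvalues of the walk determine the expected cover time up to a universal constant, and its standard deviation up to a factor $O(\log\log n)$, where $n$ is the number of vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

Several parameters of a reversible Markov chain, such as its relaxation-time and its average hitting time, can be read off from its eigenvalues. The cover time is an extreme-value statistic, and seems to require geometric information. We show that under transitivity the eigenvalues capture the order of its mean, and nearly the order of its fluctuations.

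Let $P$ be an irreducible reversible transition matrix on a set $V$ of size $n\ge2$, with stationary distribution $\pi$, and let $(X_t)_{t\ge0}$ be the associated rate 1 chain. Let $T_y$ be the \emph{hitting time} of $y$ and $\tc:=\max_yT_y$ the \emph{cover time}. Put $\hit:=\max_{x,y}\E_x[T_y]$ and $\cov:=\max_x\E_x[\tc]$. The eigenvalues of $I-P$ are $0=\la_1<\la_2\le\dots\le\la_n$, and $\gap:=\la_2=:1/\rel$. The chain is \emph{transitive} if the group of permutations of $V$ preserving $P$ acts transitively, as for simple random walk on a vertex-transitive graph. The law of $\tc$ then does not depend on the initial state.

Aldous \cite{A} showed that $\tc/\cov\to1$ along a sequence of chains when $\cov/\hit\to\infty$. Hermon \cite{H} proved that for transitive chains $\tc/\cov\to1$ if and only if $\gap\cdot\cov\to\infty$. Our first theorem is the optimal quantitative form of this criterion.\footnote{We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Throughout, $c,C$ are positive absolute constants which may change from line to line.}

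\begin{theorem}\label{t:rate}
For every transitive reversible chain,
\[
\frac1{\gap\cdot\cov}\ \lesssim\ \frac{\Var(\tc)}{\cov^2}\ \lesssim\ \frac1{\log^2(2\,\gap\cdot\cov)}.
\]
\end{theorem}

As $\tc/\cov$ has a uniform exponential tail, this contains Hermon's criterion. Each bound is attained for every order of $\gap\cdot\cov$ (Example \ref{ex}). The best earlier general upper bound that we know of is $\hit/\cov\lesssim1/\log(2\,\gap\cdot\cov)$, which follows from Zhai's concentration inequality \cite{Z} and \cite[Proposition 1.1]{H}.

The criterion still involves $\cov$. The next theorem makes it a condition on the eigenvalues alone. Let
\[
\alpha:=\sum_{j=2}^n\frac1{\la_j},\qquad
\alpha_k:=\sum_{2\le j\le k\wedge n}\frac1{\la_j},\qquad
\ba_k:=\alpha-\alpha_k,\qquad
t_*:=\max_{2\le k\le n}\frac{\alpha_k}{\log k}.
\]
By the eigentime identity \cite{AF}, $\alpha$ is the average hitting time.

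\begin{theorem}\label{t:mean}
For every transitive reversible chain,
\[
\cov\asymp\Big(\sum_{k=1}^{n-1}\frac{\sqrt{\ba_k}}{k\sqrt{\log(k+1)}}\Big)^2 .
\]
\end{theorem}

\begin{theorem}\label{t:var}
For every transitive reversible chain,
\[
t_*\cov\ \lesssim\ \Var(\tc)\ \lesssim\ t_*\cov\,\log^2(2\cov/\hit).
\]
\end{theorem}

By Matthews' bound $\cov\le\hit(1+\log n)$ \cite{M}, the two sides differ by a factor $O((\log\log n)^2)$. We expect the lower bound to be the truth, but we have not proved this in general (see \S\ref{s:open}). It is the truth at both ends of the range of $\hit/\rel$.

\begin{corollary}\label{cor}
Fix $\eps>0$. For transitive reversible chains, with constants depending only on $\eps$:
\begin{itemize}
\item[(i)] if $\rel\ge\eps\,\hit$, then $\Var(\tc)\asymp t_*\cov\asymp\hit\cov$;
\item[(ii)] if $\rel\le n^{-\eps}\hit$, then $\Var(\tc)\asymp t_*\cov\asymp\hit^2$.
\end{itemize}
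\end{corollary}

Part (ii) covers all vertex-transitive graphs, of any degree, with $\rel\le n^{1-\eps}$. The results also hold in discrete time once $n$ exceeds an absolute constant. Indeed, passing to discrete time preserves $\cov$ and lowers the variance by exactly $\cov$, while $t_*\ge(n-1)/(2\log n)$.

\begin{example}\label{ex}
The complete graph attains the upper bound in Theorem \ref{t:rate}. The torus $\mathbb Z_a\times\mathbb Z_b$ with $3\le b\le a/\log a$ attains the lower bound, and for it $\gap\cdot\cov\asymp1+(b/a)\log^2a$.
\end{example}

Without transitivity the criterion fails, as the complete graph with one pendant vertex shows. However, the lower bound on $\cov$ behind it needs no hypothesis.

\begin{propo}\label{p:gen}
For every irreducible reversible chain,
\begin{equation}\label{e:gen}
\cov\gtrsim\sum_{j=2}^n\frac{\log j}{\la_j}.\qquad\text{In particular,}\quad
\cov\gtrsim\alpha\log(2\alpha\,\gap)\quad\text{and}\quad\cov\gtrsim\alpha^2/t_* .
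\end{equation}
\end{propo}

The middle bound is, up to a constant, \cite[Proposition 1.2]{H} with the dependence on $\hit/\alpha$ removed.

\subsection{Related work}

Ding, Lee and Peres \cite{DLP} determined the order of $\cov$ through majorizing measures, and noted that the entropy bound of \cite{BDNP} is sharp for vertex-transitive graphs. Theorem \ref{t:mean} rests on their theorem; our contribution there is to evaluate the entropy from the spectrum. The same series occurs in the Salem--Zygmund theory of random Fourier series \cite{MP}.

Limit laws are known under stronger assumptions. For vertex-transitive graphs of bounded degree, Berestycki, Hermon and Teyssier \cite{BHT} showed that $\tc/\hit-\log n$ has a standard Gumbel limit exactly when $\mathrm{Diam}^2\log n=o(n)$. Zhou \cite{Zhou} recently obtained the limit law on the two-dimensional discrete torus; see Dembo, Rosen and Zeitouni \cite{DRZ} for Brownian motion. In both settings these results are more precise than ours.

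Our upper bounds follow the philosophy of Kahn, Kalai and Linial \cite{KKL} and of Chatterjee's superconcentration \cite{C}: the variance is small when the location of the extremum is sensitive to noise. We replace hypercontractivity by an elementary interpolation. Our lower bound is modelled on anti-concentration of Gaussian maxima \cite{CCK}, with the insertion of a loop playing the role of a shift.

\subsection{Organization of this note}

Open problems are in \S\ref{s:open}. In \S\ref{s:pre} we express the variance through the law of the last visited state. Theorem \ref{t:mean} and Proposition \ref{p:gen} are proved in \S\ref{s:mean}. The upper bounds in Theorems \ref{t:rate} and \ref{t:var} are proved in \S\ref{s:up}, and the lower bounds and Corollary \ref{cor} in \S\ref{s:low}. Example \ref{ex} is treated in \S\ref{s:ex}.

\section{Open problems}\label{s:open}

\begin{question}
Is $\Var(\tc)\asymp t_*\cov$ for all transitive reversible chains?
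\end{question}

On $\mathbb Z_a^2$ we have $\sqrt{t_*\cov}\asymp a^2\log a$, which is the scale of the limit law in \cite{Zhou}. An affirmative answer would therefore contain tightness for that torus.

\begin{question}
For transitive chains with $\gap\cdot\cov\to\infty$, does the spectrum determine $\cov$ up to a factor $1+o(1)$?
\end{question}

\section{Hitting-times preliminaries}\label{s:pre}

Let $f_1\equiv1,f_2,\dots,f_n$ be an orthonormal eigenbasis of $L^2(\pi)$. We use the kernels
\[
h_t(x,y):=\frac{\P_x[X_t=y]}{\pi(y)},\qquad
g_\kappa:=\int_0^\infty e^{-\kappa t}h_t\,dt=\sum_{j\ge1}\frac{f_j\otimes f_j}{\la_j+\kappa},\qquad
G:=\sum_{j\ge2}\frac{f_j\otimes f_j}{\la_j}.
\]
Recall that $\E_x[T_y]=G(y,y)-G(x,y)$ \cite[Ch.\ 2]{AF}. For a kernel $\Gamma$ and a measure $\mu$, write $\Gamma\mu(x):=\sum_y\Gamma(x,y)\mu(y)$.

From now on, except in the proof of Proposition \ref{p:gen}, the chain is transitive and $o$ is a fixed state. A kernel $\sum_j\phi(\la_j)f_j\otimes f_j$ is invariant under automorphisms, so its diagonal entries equal $\sum_j\phi(\la_j)$. If $\phi\ge0$ it is positive semi-definite, and all its entries are bounded in absolute value by this number. Thus
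\begin{equation}\label{e:G}
\E_x[T_y]=\E_y[T_x]=\alpha-G(x,y),\qquad|G|\le\alpha,\qquad\alpha\le\hit\le2\alpha .
\end{equation}
Since $(j-1)/\la_j\le\alpha_j\le t_*\log j$, we also have
\begin{equation}\label{e:star}
\frac1{\la_j}\le\frac{t_*\log j}{j-1},\qquad
\sum_{j\ge2}\la_j^{-2}\lesssim t_*^2,\qquad
|h_t-1|\le\sum_{j\ge2}e^{-\la_jt}\lesssim\frac{t_*^2}{t^2}.
\end{equation}
Considering a maximal family of disjoint balls gives the following.

\begin{fact}\label{f}
If a ball of radius $r$ in an invariant pseudo-metric has $\pi$-measure at least $1/K$, then $V$ is covered by at most $K$ balls of radius $2r$.
\end{fact}

For $U\subseteq V$ define
\[
\tau_U:=\max_{y\in U}T_y,\qquad w(U):=\E_\pi[\tau_U],\qquad\nu_U(y):=\P_\pi[X_{\tau_U}=y],
\]
with $\tau_\emptyset=0$ and $\nu_\emptyset=0$. The function $w$ is increasing, and deleting one point lowers it by at most $\hit\le2\alpha$.

\begin{lemma}\label{l:pot}
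For all $x$ and $U$ we have $\E_x[\tau_U]=w(U)-G\nu_U(x)$.
\end{lemma}

\begin{proof}
Let $U\neq\emptyset$ and $u(x):=\E_x[\tau_U]$. The event $\{\tau_U>t\}$ depends only on the range $X[0,t]$. By time reversal, $\pi(x)\P_x[\tau_U>t]=\P_\pi[\tau_U>t,X_t=x]$. So $\pi(x)u(x)$ is the expected time spent at $x$ before $\tau_U$ under $\P_\pi$. Dynkin's formula and reversibility give $\nu_U-\pi=\pi\cdot(P-I)u$. As $(I-P)G\nu_U=\nu_U/\pi-1$, the function $u+G\nu_U$ is harmonic, hence constant. Its mean is $w(U)$.
\end{proof}

Given $U$, let $U_t:=U\setminus X[0,t]$ and $A_t:=w(U)-w(U_t)$, with $U_{0-}:=U$ and $A_{0-}:=0$. By Lemma \ref{l:pot},
\[
M_t:=\E[\tau_U\mid X_s,\,s\le t]=t\wedge\tau_U+w(U_t)-G\nu_{U_t}(X_t).
\]
Hence for every stopping time $\sigma$,
\begin{equation}\label{e:drift}
\big|\E_x[A_\sigma]-\E_x[\sigma\wedge\tau_U]\big|\le2\alpha .
\end{equation}
Taking $U=V$, define for an invariant kernel $\Gamma$
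\[
Q(\Gamma):=\E\sum_{t\ge0}(A_t-A_{t-})\,\Gamma\nu_{U_{t-}}(X_t).
\]
The functional $Q$ is linear and monotone, and $Q(1)=\cov$.

\begin{lemma}\label{l:var}
$\Var(\tc)\le2Q(G)+2\cov\max(-G)$. In particular, $\Var(\tc)\le4\alpha\cov$.
\end{lemma}

\begin{proof}
Let $\varphi_t:=G\nu_{U_t}(X_t)$ and $\psi_t:=G\nu_{U_{t-}}(X_t)$. Since $\E_y[\tau_U]=\E_y[\tau_{U\setminus\{y\}}]$, Lemma \ref{l:pot} gives $\psi_t-\varphi_t=\Delta A_t$. For $t>0$ it follows that $\Delta M_t=\varphi_{t-}-\psi_t$, and so
\[
(\Delta M_t)^2=(\varphi_t^2-\varphi_{t-}^2)+\Delta A_t(\psi_t+\varphi_t)+2\varphi_{t-}\Delta M_t .
\]
Sum over $0<t\le\tc$. As $\nu_V=\pi$ we have $\psi_0=0$, so the first terms add up to $-\varphi_0^2=\Delta A_0(\psi_0+\varphi_0)$. Moreover, $\sum\varphi_{t-}\Delta M_t=\int\varphi_{t-}dM_t-\int_0^{\tc}\varphi_t\,dt$, and the stochastic integral has mean zero. Since $M_0=\cov$,
\[
\Var(\tc)=\E\sum_{t>0}(\Delta M_t)^2=\E\sum_{t\ge0}\Delta A_t(\psi_t+\varphi_t)-2\E\int_0^{\tc}\varphi_t\,dt .
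\]
Finally, $\varphi_t\le\psi_t$.
\end{proof}

Define the regeneration times $S_0:=T_o$ and $S_{j+1}:=\inf\{t\ge S_j+\alpha:X_t=o\}$.

\begin{lemma}\label{l:tail}
For all $x$, $U$, $u\ge0$ and integers $q\ge0$,
\[
\mathrm{(a)}\ \ \P_x[A_{S_q}\ge u\alpha]\lesssim e^{Cq-cu},\qquad\qquad
\mathrm{(b)}\ \ \P_x[\tau_U\ge u\alpha]\lesssim e^{w(U)/\alpha-cu}.
\]
\end{lemma}

\begin{proof}
(a) Cut time into stages, each ending once $A$ has grown by at least $6\alpha$. In one stage $A$ grows by less than $8\alpha$. By \eqref{e:drift} and Markov's inequality, each stage lasts at least $\alpha$ with conditional probability at least $1/2$. Therefore
\[
\P_x[A_t\ge u\alpha]\le e^{t/\alpha}\Big(\frac{1+e^{-1}}2\Big)^{\lfloor u/8\rfloor}.
\]
Hitting times have exponential tails on the scale $\alpha$, so $\P_x[S_q>t]\lesssim e^{Cq-ct/\alpha}$. Take $t$ to be a small multiple of $u\alpha$.

(b) Now end a stage once $A$ has grown by $\alpha$ or $U$ is covered. There are at most $w(U)/\alpha+1$ stages. By \eqref{e:drift}, from any position and any uncovered set a stage has mean length at most $5\alpha$. By the Markov property, its length $\sigma$ satisfies $\E[e^{c\sigma/\alpha}]\le e$ conditionally on the past. Multiply these bounds.
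\end{proof}

\section{Proof of Theorem \ref{t:mean} and Proposition \ref{p:gen}}\label{s:mean}

Let $d(x,y)^2:=\E_x[T_y]+\E_y[T_x]$, $N_0:=1$ and $N_m:=2^{2^m}$ for $m\ge1$. By \cite[Theorem 1.9]{DLP}, every reversible chain satisfies
\[
\sqrt{\cov}\asymp\gamma_2:=\inf\max_x\sum_{m\ge0}2^{m/2}\operatorname{diam}\mathcal A_m(x).
\]
The infimum is over refining sequences of partitions $\mathcal A_m$ with $|\mathcal A_m|\le N_m$, and $\mathcal A_m(x)$ is the part containing $x$. We also use Dudley's bound $\gamma_2\lesssim\sum_m2^{m/2}e_m$, where $e_m$ is the least radius for which $N_m$ balls cover $V$ \cite[Ch.\ 2]{T}.

The map $x\mapsto(f_j(x)/\sqrt{\la_j})_{j\ge2}$ embeds $(V,d)$ isometrically in Euclidean space. Under $\pi$ it is centred, with covariance $\operatorname{diag}(1/\la_j)$. Any $k$ points lie in an affine subspace of dimension $k-1$, so Ky Fan's variational principle gives
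\begin{equation}\label{e:ky}
\sum_x\pi(x)\,d(x,B)^2\ge\ba_k\qquad\text{whenever }1\le|B|\le k.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:gen}]
Apply \eqref{e:ky} to a set with one point in each part of $\mathcal A_m$. This gives
\[
\gamma_2^2\ge\sum_m2^m\ba_{N_m}\gtrsim\sum_{j\ge2}\frac{\log j}{\la_j}.
\]
The last sum is at least $\ba_k\log(k+1)$ for each $k$. Both $k=\lceil\alpha\,\gap/2\rceil$ and $k=\lfloor e^{\alpha/(2t_*)}\rfloor$ satisfy $\ba_k\ge\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mean}]
By monotonicity of $\ba_k$, the sum in the theorem is comparable to $\Sigma:=\sum_m2^{m/2}\ba_{N_m}^{1/2}$. We show that $\gamma_2\asymp\Sigma$.

For $k<n$ take $t:=\ba_k/k$. Then
\[
\E_o[d(o,X_t)^2]=2\sum_{j\ge2}\frac{1-e^{-\la_jt}}{\la_j}\le2(kt+\ba_k)=4\ba_k,\qquad
h_t\le k+\frac{\ba_k}t=2k .
\]
So the ball of radius $\sqrt{8\ba_k}$ has $\pi$-measure at least $1/(4k)$. By Fact \ref{f}, $e_{m+1}\lesssim\ba_{N_m}^{1/2}$. Also $e_0\lesssim\sqrt\alpha$, so $\gamma_2\lesssim\Sigma$.

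Conversely, by Fact \ref{f} and \eqref{e:ky}, a ball of radius less than $\ba_{2k}^{1/2}/2$ has measure less than $1/(2k)$. Hence $\sum_x\pi(x)d(x,B)\ge\ba_{2k}^{1/2}/4$ whenever $|B|\le k$. Averaging over $x$ in the definition of $\gamma_2$ gives $4\gamma_2\ge\sum_m2^{m/2}\ba_{N_{m+1}}^{1/2}$. The remaining term of $\Sigma$ is $\sqrt\alpha\le\operatorname{diam}V\le\gamma_2$.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{t:rate} and \ref{t:var}}\label{s:up}

Let $R:=\cov/\alpha\ge1$ and $g_\infty:=0$. The main estimate improves the trivial bound $Q(\Gamma)\le\cov\max\Gamma$ when $\Gamma$ has a small mean.

\begin{propo}\label{p:key}
Let $0<\kappa<\kappa'\le\infty$ and $\Gamma:=g_\kappa-g_{\kappa'}$. Suppose that $g_\kappa(o,o)\ge\alpha/2$, that $\Gamma(o,o)\le b$, and that $1/\kappa\le be^{-L}$, where $1\le L\le R$. Then
\[
Q(\Gamma)\lesssim b\,\cov\,\frac{\log(eR/L)}L .
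\]
\end{propo}

We first deduce the upper bounds. The kernel $G-g_\kappa+1/\kappa$ is positive semi-definite with diagonal
\[
\beta(\kappa):=\sum_{j\ge2}\frac\kappa{\la_j(\la_j+\kappa)} .
\]
Thus $g_\kappa(o,o)=\alpha-\beta(\kappa)+1/\kappa$, $G\le g_\kappa+\beta(\kappa)$ and $-G\le\beta(\kappa)+1/\kappa$. By Lemma \ref{l:var},
\begin{equation}\label{e:red}
\Var(\tc)\lesssim Q(g_\kappa)+\cov\big(\beta(\kappa)+1/\kappa\big).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:rate}]
Let $K:=\alpha\,\gap$, so that $\gap\cdot\cov=KR$. If $K\le e^2$, the bound $\Var(\tc)/\cov^2\le4/R$ suffices. Otherwise take $\kappa:=\sqrt K/\alpha$. Then $\beta(\kappa)\le\kappa\rel\alpha=\alpha/\sqrt K\le\alpha/2$. Apply Proposition \ref{p:key} to $g_\kappa$ with $b:=2\alpha$ and $L:=R\wedge\frac12\log K$. By \eqref{e:gen}, $L\asymp\log K$. With $\rho:=R/L\ge1$, \eqref{e:red} gives
\[
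\frac{\Var(\tc)}{\cov^2}\lesssim\frac{\log(e\rho)}{RL}=\frac{\log(e\rho)}{\rho L^2}.
\]
Since $\log(2KR)\lesssim L\log(e\rho)$ and $\log^3(e\rho)\lesssim\rho$, the claim follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:var}]
Let $\kappa_i:=e^{2^i}/t_*$ for $i\ge0$. By \eqref{e:star} with $p:=\lceil e^{2^{i+1}}\rceil$,
\[
\beta(\kappa_i)\le\alpha_p+\kappa_i\sum_{j>p}\la_j^{-2}\le C_02^it_*
\]
for an absolute constant $C_0\ge1$. If $C_0t_*>\alpha/2$, Lemma \ref{l:var} suffices. Otherwise let $I$ be maximal with $C_02^It_*\le\alpha/2$. By \eqref{e:gen}, $2^I\le\alpha/t_*\lesssim R$. Write
\[
g_{\kappa_0}=\sum_{0\le i<I}(g_{\kappa_i}-g_{\kappa_{i+1}})+g_{\kappa_I}.
\]
For $i<I$ the $i$th kernel has diagonal at most $1/\kappa_i+\beta(\kappa_{i+1})\lesssim2^it_*$. The last has diagonal at most $\alpha+t_*\lesssim2^It_*$. Apply Proposition \ref{p:key} to each, with $b:=C2^it_*$ and $L:=2^i\wedge R\asymp2^i$. Each contributes $O(t_*\cov\log(eR))$ to $Q(g_{\kappa_0})$, and there are $I+1\lesssim\log(eR)$ of them. Conclude by \eqref{e:red} with $\kappa=\kappa_0$.
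\end{proof}

\subsection{Two lemmas}

We work under the hypotheses of Proposition \ref{p:key}. The kernel $\Gamma$ is non-negative and positive semi-definite, and the $\pi$-mean of each row is at most $be^{-L}$. Write $\langle\mu,\mu'\rangle:=\sum_x\mu(x)\Gamma\mu'(x)$, and let $\|\cdot\|$ be the associated seminorm. It is monotone on non-negative measures. For such a measure, of total mass $|\mu|$, we have $\|\mu\|\le\sqrt b\,|\mu|$ and $\Gamma\mu\le\sqrt b\,\|\mu\|$.

The function $\phi(t)=e^{-\kappa t}-e^{-\kappa't}$ satisfies $\phi(s+t)\ge e^{-\kappa s}\phi(t)$. So the strong Markov property gives $\Gamma(z,\cdot)\ge\E_z[e^{-\kappa T_y}]\,\Gamma(y,\cdot)$. Also $\E_z[e^{-\kappa T_y}]=g_\kappa(z,y)/g_\kappa(y,y)$, and the spectral expansion gives $g_\kappa(y,y)-g_\kappa(z,y)\le\E_z[T_y]$. Hence
\begin{equation}\label{e:har}
\Gamma(y,\cdot)\le2\Gamma(z,\cdot)\qquad\text{whenever }\E_z[T_y]\le\alpha/4 .
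\end{equation}
For each $U$ fix a maximal subset whose pairwise expected hitting times exceed $\alpha/4$, and let $Z(U)$ be its counting measure. Matthews' lower bound \cite{M} gives $w(U)\ge\frac\alpha4\log|Z(U)|$. Together with \eqref{e:har},
\begin{equation}\label{e:net}
|Z(U)|\le e^{4w(U)/\alpha},\qquad\Gamma(y,\cdot)\le2\,\Gamma Z(U)\quad\text{for all }y\in U.
\end{equation}
For a path $W$ and $\ell>0$, let $\cN_\ell(U,W)$ be the set $U\setminus W[0,s]$ at the first time $s$ at which $w(U\setminus W[0,s])\le\ell\alpha$. If $w(U)>\ell\alpha$, then $w(\cN_\ell(U,W))>(\ell-2)\alpha$. With $W$ a stationary copy of the chain, put
\[
\mu_\ell(U):=\E\big[Z(\cN_\ell(U,W))\big].
\]
Start $X$ at $o$ and let $\omega_j$ be its piece on $[S_{j-1},S_j]$. These pieces are i.i.d., and we identify them with their ranges when convenient. Let $\F_j:=\sigma(\omega_1,\dots,\omega_j)$ and $U^j:=V\setminus X[0,S_j]$.

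The first lemma says that a few pieces cannot localize the last uncovered states.

\begin{lemma}\label{l:short}
There are absolute constants $\eps,c_1\in(0,1/2)$ such that for all $j,\ell\le\eps L$,
\[
\E\|\mu_\ell(U^j)\|^2\lesssim b\,e^{8\ell-c_1L}.
\]
\end{lemma}

\begin{proof}
Let $W,W'$ be stationary chains, independent of each other and of $X$. The left side equals $\E\langle Z,Z'\rangle$, where $Z:=Z(\cN_\ell(U^j,W))$ and $Z':=Z(\cN_\ell(U^j,W'))$. Always $\langle Z,Z'\rangle\le be^{8\ell}$.

Let $\cU:=\cN_{L/16}(V,W)$ and $\cU':=\cN_{L/16}(V,W')$. As $L\le R$, we have $w(\cU)>(L/16-2)\alpha$. For small $\eps$, Lemma \ref{l:tail}(a) shows that $w(\cU\setminus X[0,S_j])>\ell\alpha$ outside an event of probability $O(e^{-cL})$. In that case $\cN_\ell(U^j,W)\subseteq\cU$. The same holds for $W'$. So outside such an event, $\langle Z,Z'\rangle\le e^{8\ell}\max_{\cU\times\cU'}\Gamma$.

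The sets $\cU,\cU'$ are independent and have invariant laws. We may therefore replace $\cU'$ by $\gamma\cU'$, where $\gamma$ is an independent uniform automorphism. By \eqref{e:har},
\[
\max_{\cU\times\gamma\cU'}\Gamma\le4\sum_{z,z'}Z(\cU)(z)\,Z(\cU')(z')\,\Gamma(z,\gamma z').
\]
By \eqref{e:net}, the mean of the right side over $\gamma$ is at most $4e^{L/2}\cdot be^{-L}$.
\end{proof}

The second lemma passes from a few pieces to almost all of them.

\begin{lemma}\label{l:int}
Let $F$ be a bounded, measure-valued, symmetric function of $\omega_1,\dots,\omega_m$, and let $v(j):=\E\|\E[F\mid\F_j]\|^2$. For integers $j\le m$, $1\le r\le m$ and $0\le d\le r/2$,
\[
v(j)\le(2m/r)^d\,v(r)+(j/m)^d\,v(m).
\]
\end{lemma}

\begin{proof}
Let $F=\sum_{S\subseteq\{1,\dots,m\}}F_S$ be the orthogonal Hoeffding decomposition, and let $a_p:=\sum_{|S|=p}\E\|F_S\|^2$. By symmetry, $v(j)=\sum_pa_p\binom jp/\binom mp$. For $p\le d$ we have $\binom rp/\binom mp\ge(r/2m)^d$. For $p>d$ we have $\binom jp/\binom mp\le(j/m)^d$.
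\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

By Lemma \ref{l:tail}(b), fix $C_1$ with $\P[\tc>C_1\cov]\lesssim e^{-R}$. Let
\[
r:=\lfloor\eps L\rfloor,\qquad d:=\Big\lfloor\frac{\delta L}{\log(eR/L)}\Big\rfloor .
\]
Here $\delta\le\eps/4$ is an absolute constant, so small that $(2(C_1+1)R/r)^d\le e^{c_1L/2}$ whenever $d\ge1$. If $d=0$, the bound $Q(\Gamma)\le b\,\cov$ suffices. Otherwise $1\le d\le r/2$. Put $D:=R/d\ge1$. We must show that $Q(\Gamma)\lesssim b\alpha D$.

Let $q_j$ be the part of the sum defining $Q(\Gamma)$ with $S_j<t\le S_{j+1}$, so that $q_j\le b\,(w(U^j)-w(U^{j+1}))$. The term $t=0$ and the terms $j>C_1R$ contribute $O(b\alpha)$ in expectation. Classify the other terms by the events
\[
E_{ij}:=\{iD\alpha<w(U^j)\le(i+1)D\alpha\},\qquad0\le i<d .
\]
By telescoping, the classes $i<i_0$ contribute at most $i_0b\alpha D$, where $i_0$ is an absolute constant chosen below. It thus suffices to prove, for $i_0\le i<d$, that
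\begin{equation}\label{e:goal}
\sum_{j\le C_1R}\E[q_j;E_{ij}]\lesssim b\alpha D\,ie^{-ci}.
\end{equation}
Fix such an $i$ and put $\ell:=\eta i$, where $\eta\le\eps$ is a small constant chosen last. Then $\ell\le\eps L$. Each piece lasts at least $\alpha$, and $\E_o[\tau_U]\le w(U)+\alpha$. Applying this at the first $j$ for which $E_{ij}$ occurs gives
\begin{equation}\label{e:count}
\sum_j\P[E_{ij}]\lesssim iD .
\end{equation}

\emph{Step 1: reduction to $\mu_\ell$.} Let $W$ be an independent stationary chain and $\cN:=\cN_\ell(U^j,W)$. For $S_j<t\le S_{j+1}$ we have $U^{j+1}\subseteq U_{t-}\subseteq U^j$. If $\cN\not\subseteq\omega_{j+1}$, then $W$ has not yet covered $U^{j+1}$ at the time defining $\cN$. In that case the last state of $U_{t-}$ visited by $W$ lies in $\cN$. By \eqref{e:net},
\[
\Gamma\nu_{U_{t-}}\le2\sqrt b\,\|\mu_\ell(U^j)\|+b\,\P[\cN\subseteq\omega_{j+1}\mid\F_{j+1}].
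\]
By Lemma \ref{l:tail}(a), on $E_{ij}$ we have $\P[\cN\subseteq\omega_{j+1}\mid\F_j]\lesssim e^{-c\ell}$. By the same lemma, $\E[(w(U^j)-w(U^{j+1}))^2\mid\F_j]\lesssim\alpha^2$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{e:s1}
\E[q_j\mid\F_j]\lesssim\alpha\sqrt b\,\|\mu_\ell(U^j)\|+\alpha b\,e^{-c\ell}\qquad\text{on }E_{ij}.
\end{equation}

\emph{Step 2: a symmetric function.} Let $\omega_0$ be an independent stationary chain stopped at $T_o$. The concatenation $W^j:=\omega_0\omega_{j+1}\omega_{j+2}\cdots$ is a stationary chain independent of $\F_j$. Define
\[
Z^*:=Z(\cN_\ell(V,W^0)),\qquad J:=\min\{q\ge0:w(V\setminus(\omega_0\cup\dots\cup\omega_q))\le\ell\alpha\}.
\]
On $\{J>j\}$ we have $\cN_\ell(V,W^0)=\cN_\ell(U^j,W^j)$. For a small absolute constant $\theta$, put
\[
I_j:=(j+\theta iD,\ j+iD/\theta],\qquad m_j:=j+\lfloor\theta iD\rfloor,\qquad F_j:=Z^*\mathbf 1_{\{J\in I_j\}} .
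\]
The event $J\in I_j$ implies $J>m_j$. So $F_j$ depends on $\omega_1,\dots,\omega_{m_j}$ only through their union, and is symmetric in them.

Suppose $E_{ij}$ occurs. If $J\le m_j$, then $W^j$ lowers $w(U^j)$ by at least $iD\alpha/2$ by its regeneration time number $\lfloor\theta iD\rfloor$. If $J>j+iD/\theta$, then $W^j$ fails to cover $U^j$ in time $(iD/\theta-1)\alpha$. By Lemma \ref{l:tail} we may fix $\theta$ so that $\P[J\notin I_j\mid\F_j]\lesssim e^{-ci}$ on $E_{ij}$. Therefore
\begin{equation}\label{e:s2}
\|\mu_\ell(U^j)\|\lesssim\|\E[F_j\mid\F_j]\|+\sqrt b\,e^{4\ell-ci}\qquad\text{on }E_{ij}.
\end{equation}

\emph{Step 3: interpolation.} Take $i_0:=\lceil1/\theta\rceil$. For $j\le C_1R$ we have $m_j\le(C_1+1)R$ and $m_j-j\ge\theta iD/2$. Since $dD=R$, this gives $(j/m_j)^d\le e^{-ci}$. For each $j'\le j$ we have $0\le\E[F_j\mid\F_{j'}]\le\mu_\ell(U^{j'})$. If $j\le r$, apply Lemma \ref{l:short} directly. If $j>r$, apply Lemma \ref{l:int} to $\E[F_j\mid\F_{m_j}]$ and bound $v(r)$ by Lemma \ref{l:short}. In both cases
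\[
\E\|\E[F_j\mid\F_j]\|^2\lesssim b\,e^{8\ell}\big(e^{-c_1L/2}+e^{-ci}\,\P[J\in I_j]\big).
\]
Now $\sum_j\P[J\in I_j]\lesssim iD$. Also $Re^{-c_1L/2}=Dd\,e^{-c_1L/2}\lesssim De^{-ci}$, because $i\le d\le L$. So the sum of the last display over $j\le C_1R$ is $O(b\,iD\,e^{8\ell-ci})$. By \eqref{e:count}, \eqref{e:s2} and Cauchy--Schwarz,
\[
\sum_{j\le C_1R}\E\big[\|\mu_\ell(U^j)\|;E_{ij}\big]\lesssim\sqrt b\,iD\,e^{4\ell-c_2i},
\]
where $c_2>0$ does not depend on $\eta$. Choose $\eta\le c_2/8$. Together with \eqref{e:count} and \eqref{e:s1}, this proves \eqref{e:goal}.\qed

\section{Proof of the lower bounds and of Corollary \ref{cor}}\label{s:low}

Since $t_*\ge\rel$, it suffices to prove that $\Var(\tc)\gtrsim t_*\cov$. In this section $X$ is stationary. We begin with a weaker bound.

\begin{lemma}\label{l:alpha}
$\Var(\tc)\gtrsim\alpha^2$.
\end{lemma}

\begin{proof}
Let $\omega$ be an independent chain started at $o$ and stopped once it has spent time $\alpha/n$ at $o$. Denote its duration by $|\omega|$. Inserting $\omega$ into $X$ at time $T_o$ produces another stationary chain, with cover time $\tau'$. If $\omega$ avoids the last state $X_{\tc}$, then $\tau'\ge\tc+|\omega|$. The last state is uniform, so by \eqref{e:G} it equals some $y$ with $\E_o[T_y]\ge\alpha/2$ with probability at least $1/3$.

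Fix such a $y$. The time spent at $o$ before $T_y$ is exponential with mean $2\E_o[T_y]/n$, so $\omega$ avoids $y$ with probability at least $1/e$. Given this, the excursions of $\omega$ form the Poisson process of excursions from $o$ that avoid $y$. By reversibility, the conditional expected time at $x$ is $(\alpha/n)u(x)^2$, where
\[
u(x):=\P_x[T_o<T_y]=\frac12+\frac{G(x,o)-G(x,y)}{2\E_o[T_y]} .
\]
As $u$ has mean $1/2$, the conditional mean of $|\omega|$ is at least $\alpha/4$. Hence $2\sqrt{\Var(\tc)}\ge\E|\tau'-\tc|\ge\alpha/(12e)$.
\end{proof}

Let $k$ attain the maximum defining $t_*$, and put $s:=\alpha_k=t_*\log k$. Note that $\rel\le s\le\alpha$. We will show that if $\cov\ge12s$, then
\begin{equation}\label{e:anti}
\P[T-s<\tc\le T]\lesssim\frac s{\sqrt{t_*\cov}}\qquad\text{for all }T\ge\cov/2 .
\end{equation}

\begin{proof}[Proof of the lower bound, assuming \eqref{e:anti}]
Let $z:=c_3\sqrt{t_*\cov}$, with $c_3$ small enough that $z\le\cov/12$. If $z\le s$, then $t_*\cov\lesssim\alpha^2$ and Lemma \ref{l:alpha} applies. Otherwise cover $[\cov-z,\cov+z]$ by at most $4z/s$ intervals as in \eqref{e:anti}. For small $c_3$ this gives $\P[|\tc-\cov|\le z]\le1/2$. Hence $\Var(\tc)\ge z^2/2$.
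\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{e:gen} and Theorem \ref{t:var}, $\Var(\tc)\gtrsim t_*\cov\gtrsim\rel\cov+\hit^2$. The matching upper bound is Lemma \ref{l:var} in case (i). In case (ii) it follows from Theorem \ref{t:rate} and $\cov\le\hit(1+\log n)$.
\end{proof}

\subsection{Proof of \eqref{e:anti}}

\emph{Step 1: a cover by sets that are hard to hit.} Let $u:=s/(2k)$ and
\[
\Psi:=\sum_{j\ge2}\frac{e^{-\la_ju}}{\la_j}f_j\otimes f_j,\qquad a:=\Psi(o,o)\ge\alpha_k-ku=s/2 .
\]
Then $\rho(x,y):=(a-\Psi(x,y))^{1/2}$ is an invariant pseudo-metric. Let $B:=\{y:\Psi(y,o)\ge a/2\}$, the ball of radius $\sqrt{a/2}$ about $o$. It is a proper subset, since $\Psi(\cdot,o)$ has mean zero. Let $T_B$ be its hitting time, and let $\la(B)$ be the least eigenvalue of $I-P$ restricted to $V\setminus B$. As $(P-I)\Psi(\cdot,o)=1-h_u(\cdot,o)\le1$, optional stopping gives $\E_\pi[T_B]\ge a/2$. Since $\P_\pi[T_B>t]\le e^{-\la(B)t}$, we get $\la(B)\le4/s$.

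By \eqref{e:star},
\[
\E_o[\rho(o,X_t)^2]\le t\sum_{j\ge2}e^{-\la_ju}\lesssim tk^2 .
\]
For $t:=ca/k^2$ this is at most $a/16$, while $h_t\lesssim k^4$. So the ball of radius $\sqrt{a/8}$ has measure at least $ck^{-4}$. By Fact \ref{f}, $V$ is covered by images $B_1,\dots,B_K$ of $B$ under automorphisms, with $K\lesssim k^4$.

\emph{Step 2: removing a loop.} Let $N:=\lfloor T/s\rfloor-2\ge\cov/(4s)$. For $t\le Ns$ and $r\in[s,2s]$ define
\[
\Lambda_i(t,r):=n\mathbf 1\{X_t=X_{t+r},\ X[t,t+r]\cap B_i=\emptyset\},\qquad
b_{i,r}(x):=n\,\P_x[X_r=x,\ T_{B_i}>r].
\]
By \eqref{e:star}, $b_{i,r}\lesssim1$. The $\pi$-mean $z_r$ of $b_{i,r}$ is the trace of the killed semigroup at time $r$. So it does not depend on $i$, and $z_r\ge e^{-r\la(B)}\ge e^{-8}$.

The \emph{index} of a path is the least $i$ such that the path does not cover $B_i$, and is $\infty$ if there is none. Let $\iota(T)$ be the index of $X$ run up to time $T$. Inserting a loop that avoids $B_i$ into a path of index $i$ does not change the index. Hence, by the Markov property at times $t$ and $t+r$,
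\[
\E[\Lambda_i(t,r);\iota(T)=i]\ge\E[b_{i,r}(X_t);\iota(T-r)=i].
\]
Define
\[
Y_i:=\frac1{Ns^2}\int_0^{Ns}\!\!\int_s^{2s}\Lambda_i(t,r)\,dr\,dt,\qquad
Y_{i,r}:=\frac1{Ns}\int_0^{Ns}b_{i,r}(X_t)\,dt .
\]
Their means are $\bar z:=s^{-1}\int_s^{2s}z_r\,dr$ and $z_r$. Averaging over $t,r$ and summing over $i$ gives
\[
\E[Y_{\iota(T)};\tc>T]\ge\frac1s\int_s^{2s}\E[Y_{\iota(T-r),r};\tc>T-r]\,dr .
\]
Let $\zeta$ be a common bound for $\E\max_i|Y_i-\bar z|$ and for $\E\max_i|Y_{i,r}-z_r|$, $r\in[s,2s]$. Then
\[
\bar z\,\P[\tc>T]+\zeta\ge\bar z\,\P[\tc>T-s]-\zeta .
\]
As $\bar z\ge e^{-8}$ and $(\log k)/N\lesssim s^2/(t_*\cov)$, it remains to show that we may take $\zeta\lesssim\sqrt{(\log k)/N}$.

\emph{Step 3: moments.} Let $p:=\lceil\log K\rceil+2\lesssim\log k$. Each of $Y_i$ and $Y_{i,r}$ has the form $N^{-1}\sum_{q=0}^{N-1}\xi_q$. Here $\xi_0\ge0$ depends on the path during $[0,3s]$, and $\xi_q$ is its shift by time $qs$. We claim that $\|\xi_0\|_p\lesssim1$. For $Y_{i,r}$ this is clear.

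For $Y_i$, drop the avoidance condition and split $t\in[0,s]$ into two halves. For each half, $t$ and $t+r$ range over intervals of length at most $2s$ that are at distance at least $s/2$. Since $h_{s/2}\lesssim1$, it suffices to bound the $p$th moment of
\[
\mathcal I:=s^{-2}\sum_x\pi(x)\,l(x)\,l'(x),
\]
where $l(x)/n$ and $l'(x)/n$ are the times spent at $x$ during $[0,2s]$ by two independent stationary chains. We use the standard moment expansion for intersection local times \cite{Chen}. Ordering the $p$ visit times gives, for any $\kappa>0$,
\[
\E\prod_{i=1}^pl(x_i)\le2s\,e^{2\kappa s}\sum_{\sigma\in\mathfrak S_p}\prod_{i<p}g_\kappa(x_{\sigma(i)},x_{\sigma(i+1)}).
\]
Take $\kappa:=p/s$. By \eqref{e:star} and $t_*\lesssim s/p$,
\[
\sum_y\pi(y)g_\kappa(x,y)^2=\sum_j(\la_j+\kappa)^{-2}\lesssim s^2/p^2 .
\]
Squaring the previous bound and integrating against $\pi^{\otimes p}$ yields
\[
\E[\mathcal I^p]\le s^{-2p}\cdot4s^2e^{4p}(p!)^2(Cs^2/p^2)^{p-1}\le C^p,
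\]
which proves the claim.

Finally, write $\sum_q(\xi_q-\E\xi_q)$ as a sum of martingale differences $\Delta_0,\dots,\Delta_{N+2}$ along the times $0,s,2s,\dots$. In $\Delta_q$ the terms $\xi_{q'}$ with $q'\le q-4$ cancel. The four terms with $q-3\le q'\le q$ have $L^p$ norm $O(1)$. Since $s\ge\rel$, we have $|h_{js}-1|\lesssim e^{-j}$ for $j\ge1$, so the terms with $q'>q$ contribute $O(1)$ in total. Thus $\|\Delta_q\|_p\lesssim1$. The martingale inequality $\|\sum\Delta_q\|_p^2\le(p-1)\sum\|\Delta_q\|_p^2$ \cite[Theorem 2.1]{Rio} shows that $\|Y_i-\bar z\|_p$ and $\|Y_{i,r}-z_r\|_p$ are $O(\sqrt{p/N})$. Taking the maximum over $i$ costs a factor $K^{1/p}\le e$.\qed

\section{Analysis of Example \ref{ex}}\label{s:ex}

On the complete graph, $\tc$ is a sum of independent exponential variables with means $(n-1)/j$, $1\le j<n$. So $\gap\asymp1$, $\cov\asymp n\log n$ and $\Var(\tc)\asymp n^2$, which matches the upper bound in Theorem \ref{t:rate}.

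On $\mathbb Z_a\times\mathbb Z_b$ with $3\le b\le a$, the eigenvalues are of order $p^2/a^2+q^2/b^2$ with $|p|\le a/2$ and $|q|\le b/2$. Counting lattice points gives $1/\la_j\asymp a^2/j^2+ab/j$. Hence $\rel\asymp t_*\asymp a^2$ and $\alpha\asymp a^2+ab\log a$. Moreover, $\ba_k\lesssim a^2/k+ab\log a$ for all $k$, and $\ba_k\gtrsim ab\log a$ for $k\le\sqrt{ab}$. Theorem \ref{t:mean} gives
\[
\cov\asymp a^2+ab\log^2a,
\]
recovering \cite[Example 1.1]{H}. If $b\le a/\log a$ then $\rel\asymp\hit$, so $\Var(\tc)\asymp\rel\cov$ by Corollary \ref{cor}(i). This matches the lower bound in Theorem \ref{t:rate}, and $\gap\cdot\cov\asymp1+(b/a)\log^2a$ takes every order between $1$ and $\log a$.\qed

\end{document}
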